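\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\mF}{\mathcal F}
\newcommand{\mS}{\mathcal S}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The joint limit of the penalized tree scheme for doubly reflected BSDEs with jumps and RCLL obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
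\maketitle

\begin{abstract}
Dumitrescu and Labart approximate a doubly reflected BSDE, driven by a Brownian motion and a Poisson process, by a tree scheme with $n$ steps and penalty $p$. They prove convergence when first $n\to\infty$ and then $p\to\infty$, under Mokobodzki's condition and a comparison condition on the driver. We determine all the ways in which $p$ and $n$ may tend to infinity, including the reflected scheme $p=\infty$, and we assume neither condition. The components $Y$ and $U$ converge in $L^2$ if and only if $p$ times the lag of the discrete obstacles behind the discrete Poisson jumps tends to zero. The usual discretizations have no lag, so $p$ and $n$ are unrestricted for them. Under Mokobodzki-type conditions, $Z$ converges in $L^r$ for $r<2$, and in $L^2$ if the reflecting process is continuous. An example shows that the exponent $2$ cannot be reached in general, even in the iterated limit.
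\end{abstract}

\noindent{\bf Key words:} doubly reflected BSDEs with jumps, RCLL obstacles, random walk approximation, penalization, Skorokhod topology.

\medskip
\noindent{\bf MSC classifications:} 60H10, 60H35, 60G40, 65C30.

\section{Introduction}

This paper concerns the numerical solution of the doubly reflected backward stochastic differential equation (DBBSDE)
\begin{equation}\label{bsde}
\left\{\begin{array}{l}
Y_t=\xi_T+\int_t^Tg(s,Y_s,Z_s,U_s)\,ds+\alpha_T-\alpha_t-\int_t^TZ_s\,dW_s-\int_t^TU_s\,d\tilde N_s,\\[3pt]
\xi_t\le Y_t\le\zeta_t,\qquad 0\le t\le T,\\[3pt]
\alpha=A-K,\qquad\int_0^T(Y_{t-}-\xi_{t-})\,dA_t=\int_0^T(\zeta_{t-}-Y_{t-})\,dK_t=0.
\end{array}\right.
\end{equation}
Here $W$ is a Brownian motion, $N$ is an independent Poisson process of intensity $\lambda>0$, and $\tilde N_t=N_t-\lambda t$. The obstacles $\xi,\zeta$ are right-continuous with left limits (RCLL) and may have both predictable and totally inaccessible jumps. No Markov structure is assumed.

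Random walk approximations of BSDEs without reflection are well understood: see \cite{BDM} for the Brownian case and \cite{LMT,MPS,PPS} for equations with jumps. For reflected Brownian equations with continuous obstacles, see \cite{PX,Xu}. The error estimates of \cite{Ch} and of the recent paper \cite{LP} concern Markovian Brownian equations with regular obstacles. Values of classical stopping problems and Dynkin games are approximated in \cite{CT,Do} under Aldous' tightness criterion, which excludes predictable jumps of the limit process.

For \eqref{bsde} with general RCLL obstacles, the reference result is Theorem 4.1 of Dumitrescu and Labart \cite{DL1}. Their explicit scheme with $n$ steps and penalty $p$ satisfies
\begin{equation}\label{old}
\lim_{p\to\infty}\lim_{n\to\infty}\E\int_0^T\big(|Y^{p,n}_s-Y_s|^2+|Z^{p,n}_s-Z_s|^r+|U^{p,n}_s-U_s|^r\big)ds=0,\qquad1\le r<2,
\end{equation}
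and $Z^{p,n},U^{p,n},\alpha^{p,n}$ converge weakly. They assume Mokobodzki's condition, and a condition on $g$ that yields the comparison theorem. The iterated limit does not tell us how $p$ may be chosen for a given $n$, and their simulations go up to $p=20000$ with $n\le600$. In the sequel \cite{DL2} they treat the reflected scheme $p=\infty$, again under the comparison condition, for obstacles that are It\^o processes. Predictable jumps are thus excluded there. These two papers are the closest earlier work that we know.

One would like \eqref{old} to hold as a double limit, with $r=2$, for all Lipschitz drivers and all ordered obstacles. Theorem \ref{main} and the examples of Section \ref{sec:ex} show how much of this is true.
\begin{itemize}
\item For every Lipschitz driver and all ordered RCLL obstacles, we give a necessary and sufficient condition for the $L^2$ convergence of $(Y^{p,n},U^{p,n})$ along an arbitrary sequence $(p,n)\to\infty$, with $p=\infty$ allowed. It holds along every sequence if the discrete obstacles react to a Poisson jump at the step where it occurs. It also implies that $Y_0^{p,n}\to Y_0$, and that $Z^{p,n}$ converges in measure on $\{\xi<\zeta\}$.
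\item Some condition is needed. For any prescribed $p_n\to\infty$ there are data satisfying all the assumptions of \cite{DL1} for which $Y_0^{p_n,n}\not\to Y_0$.
\item Under Mokobodzki's condition and its discrete counterpart, $Z^{p,n}$ converges in $L^r$ for $r<2$, and in $L^2$ if $\alpha$ is continuous. With one predictable jump, $L^2$ convergence can fail along every sequence $(p,n)\to\infty$.
\end{itemize}
For the joint limit, we replace the moment bound of \cite{DL1} by uniform integrability of the squared maximum of the discrete obstacles. Corollary \ref{iter} recovers the iterated limit under the original moment bound, without the comparison condition, and with exponent $2$ for $U$. We do not study rates of convergence.

Our proof does not pass through the penalized equation in continuous time. We compare the scheme with a forward process built from the martingale part of $Y$. This process spends a positive amount of time above $\zeta$ before it can fall below $\xi$. The property is pathwise, survives discretization, and is insensitive to predictable jumps. The idea is related to the pathwise pricing of game options in \cite{KKS} and uses the $\eps$-optimal stopping times of \cite{LM}. We also use the standard linearization of discrete BSDEs (see e.g.\ \cite{CS}) and the truncation method of Boccardo and Murat \cite{BM}. The range $r<2$ goes back to Peng's monotonic limit theorem \cite{Pe}. In continuous time it is known that $r=2$ can be reached when the reflecting process is continuous; see e.g.\ \cite{Kl1}.

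Section \ref{sec:not} contains the assumptions and Section \ref{sec:sch} the scheme. The convergence theorem is stated and proved in Section \ref{sec:conv}, and Section \ref{sec:ex} gives the counterexamples. Auxiliary results are proved in the Appendix.

\section{Notations and assumptions}\label{sec:not}

\subsection{Notation}
Let $(\mF_t)$ be the completed natural filtration of $(W,N)$. We write $\|F\|_r$ for the $L^r$ norm of a random variable, and $C$ for constants that do not depend on $p$ and $n$.
\begin{itemize}
\item $\LL^2$ is the space of measurable processes with $\|H\|^2:=\E\int_0^TH_t^2dt<\infty$, and $\HH^2$ is the subspace of predictable ones. Convergence in measure refers to $dP\otimes dt$.
\item $\mS^2$ is the space of adapted RCLL processes with $\|X\|_{\mS^2}:=\|\sup_t|X_t|\|_2<\infty$. We put $X_{0-}=X_0$.
\item $\mQ$ is the space of processes $X=X_0+\int H\,dW+\int H'd\tilde N+B$, where $H,H'\in\HH^2$ and $B$ is adapted and RCLL, with $B_0=0$ and total variation in $L^2$. These are exactly the differences of nonnegative supermartingales in $\mS^2$. We call $H=d[X,W]/dt$ the Brownian integrand of $X$.
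\item $\tau_l$ is the $l$-th jump time of $N$, capped at $T$.
\end{itemize}
A family of random variables is \emph{square-u.i.} if their squares are uniformly integrable. A sequence of statements holds \emph{with high probability} (w.h.p.) on an event $G$ if the probability that $G$ occurs and the statement fails tends to $0$.

\subsection{Definitions and assumptions}
\begin{assumption}\label{data}
The driver $g(t,y,z,u)$ is predictable in $(\omega,t)$ and $C_g$-Lipschitz in each of $y,z,u$, and $g(\cdot,0,0,0)\in\HH^2$. The obstacles belong to $\mS^2$ and satisfy $\xi\le\zeta$ and $\xi_T=\zeta_T$.
\end{assumption}

\begin{definition}
Let $S\le S'\le T$ be stopping times. \emph{Mokobodzki's condition} holds on $[S,S')$ if some $X\in\mQ$ satisfies $\xi\le X\le\zeta$ there. If no interval is named, it is $[0,T)$.
\end{definition}

A solution of \eqref{bsde} has $Y\in\mS^2$ and $Z,U\in\HH^2$, and $A,K\in\mS^2$ are predictable, nondecreasing and null at $0$.

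\begin{theorem}[{\cite[Theorem 4.1 of the arXiv version]{DQS}}]\label{exist}
Under Assumption \ref{data} and Mokobodzki's condition, \eqref{bsde} has a solution, and $(Y,Z,U,\alpha)$ is unique.
\end{theorem}

Without Mokobodzki's condition we must say what the scheme is to approximate. The next proposition, proved in Appendix \ref{app:A}, serves this purpose only. It is in the spirit of the local solutions of \cite{HH,HW,Kl2,KR}. Estimates with respect to the obstacles are given in \cite{DQS} under the comparison condition.

\begin{proposition}\label{ext}
Let Assumption \ref{data} hold.
\begin{enumerate}
\item[(i)] There are pairs $(\xi^m,\zeta^m)$ satisfying Assumption \ref{data} and Mokobodzki's condition which converge to $(\xi,\zeta)$ in $\mS^2$, with $\xi^m\le\xi$ and $\zeta^m\ge\zeta$. The solutions $(Y^m,U^m)$ converge in $\mS^2\times\HH^2$ to a limit $(Y,U)$ that does not depend on the approximating pairs. Moreover $\xi\le Y\le\zeta$, and $Y_{\tau_l}=Y_{\tau_l-}+U_{\tau_l}$ on $\{\tau_l<T\}$.
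\item[(ii)] If Mokobodzki's condition holds on $[S,S')$, then $Y$ coincides on $[S,S']$ with a process of $\mQ$. If $Z$ is the Brownian integrand of this process, then $(Y,Z,U)$ solves the DBBSDE on $[S,S']$ with terminal value $Y_{S'}$.
\end{enumerate}
\end{proposition}

The integrands in (ii) agree where two intervals overlap, since brackets are pathwise limits of Riemann sums. Put
\begin{equation}\label{sig}
\sigma(s,c,\gamma):=\inf\{t\ge s:\ c\notin[\xi_t+\gamma,\zeta_t-\gamma]\}\wedge T.
\end{equation}
As $(s,c,\gamma)$ runs through a countable dense subset of $(0,T)\times\R\times(0,\infty)$, the intervals $[s,\sigma(s,c,\gamma))$ cover $\{\xi<\zeta\}$ up to a null set. On each of them Mokobodzki's condition holds with $X\equiv c$. Thus $Z$ is defined a.e.\ on $\{\xi<\zeta\}$. Under Mokobodzki's condition, $(Y,Z,U)$ is simply the solution given by Theorem \ref{exist}.

\section{Numerical scheme}\label{sec:sch}

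\subsection{Discrete time approximation}
We use the random walks of \cite{LMT,DL1,DL2}, and often omit the index $n$. Let $\delta=T/n$, $t_j=j\delta$ and $q=1-e^{-\lambda\delta}$. Let $e_j,\beta_j$, $1\le j\le n$, be independent, with $P(e_j=\pm1)=1/2$ and $P(\beta_j=1)=1-P(\beta_j=0)=q$. Set $\eta_j=\beta_j-q$ and
\[
W^n_t=\sqrt\delta\sum_{j\le t/\delta}e_j,\qquad N^n_t=\sum_{j\le t/\delta}\beta_j,\qquad J_l=\min\{j:N^n_{t_j}=l\}\wedge n.
\]
As in those papers, the walks are defined on the same space as $(W,N)$, and $(W^n,N^n)\to(W,N)$ in probability for the $J_1$ topology. In particular, $W^n\to W$ uniformly and $t_{J_l}\to\tau_l$ in probability, and $N^n_T=N_T$ w.h.p.

Let $\mF^n_j=\sigma(e_i,\beta_i:i\le j)$ and $\E_j=\E[\,\cdot\,|\mF^n_j]$. A sequence $(D_j)$ is called adapted if it is adapted to $(\mF^n_j)$, and it is identified with the process $D_{[t/\delta]}$. For such a sequence put
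\[
\bar D_j=\E_jD_{j+1},\qquad z_j[D]=\frac{\E_j[D_{j+1}e_{j+1}]}{\sqrt\delta},\qquad u_j[D]=\frac{\E_j[D_{j+1}\eta_{j+1}]}{q(1-q)}.
\]
By orthogonality,
\begin{equation}\label{bessel}
\delta z_j[D]^2+q(1-q)u_j[D]^2\le\E_j(D_{j+1}-\bar D_j)^2=\E_jD_{j+1}^2-\bar D_j^2.
\end{equation}
Since $D_j^2-\bar D_j^2\le2D_j(D_j-\bar D_j)$, for an index $i$ and a stopping time $\rho$ with $i\le\rho\le n$ we have
\begin{equation}\label{energy}
\E\sum_{i\le j<\rho}(D_{j+1}-\bar D_j)^2\le\E D_\rho^2+2\,\E\sum_{i\le j<\rho}D_j(D_j-\bar D_j).
\end{equation}
We always take $n$ so large that $C_g\sqrt\delta<1$ and $q\le1/3$.

\subsection{The explicit scheme}
\begin{assumption}\label{disc}\hfill
\begin{enumerate}
\item[(i)] The discrete driver $g^n_j(y,z,u)$ is adapted and $C_g$-Lipschitz in each of $y,z,u$. For each $(y,z,u)$ it converges to $g(\cdot,y,z,u)$ in $\LL^2$.
\item[(ii)] The discrete obstacles $\xi^n_j\le\zeta^n_j$ are adapted. Each of the convergences $\xi^n\to\xi$ and $\zeta^n\to\zeta$ holds in probability for the $J_1$ topology.
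\item[(iii)] The variables $\Xi^n:=\max_j(|\xi^n_j|\vee|\zeta^n_j|)$ are square-u.i.
\end{enumerate}
\end{assumption}
In \cite{DL1}, $g$ is uniformly continuous in time and $g^n_j=g(t_j,\cdot)$; adaptedness of $g^n$ and the order $\xi^n\le\zeta^n$ are implicit in the derivation of the scheme there. By the Lipschitz property and approximation by simple functions, (i) implies, for $1\le r\le2$,
\begin{equation}\label{gconv}
(h,h',h'')\to(H,H',H'')\quad\Longrightarrow\quad g^n(h,h',h'')\to g(\cdot,H,H',H''),\qquad\text{both in }L^r(dP\otimes dt).
\end{equation}

For $p\in(0,\infty)$ let $\theta=p\delta/(1+p\delta)$, and let $\theta=1$ for $p=\infty$. Let $\pi_j$ be the projection of $\R$ onto $[\xi^n_j,\zeta^n_j]$. The scheme is $y_n=\xi^n_n$ and, for $j<n$,
\begin{equation}\label{scheme}
z_j=z_j[y],\qquad u_j=u_j[y],\qquad x_j=\bar y_j+\delta g^n_j(\bar y_j,z_j,u_j),\qquad y_j=(1-\theta)x_j+\theta\pi_j(x_j).
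\end{equation}
Thus $y_j=x_j+a_j-k_j$, where $a_j=\theta(\xi^n_j-x_j)^+$ and $k_j=\theta(x_j-\zeta^n_j)^+$. For $p<\infty$ this is the explicit penalized scheme of \cite{DL1}, and for $p=\infty$ it is the explicit reflected scheme of \cite{DL2}. We write $Y^{p,n},Z^{p,n},U^{p,n}$ for the processes identified with $y,z,u$, and
\[
\alpha^{p,n}_t=\sum_{j<[t/\delta]}(a_j-k_j).
\]
(In \cite{DL1} the sum has one more term and is read through a time change. For fixed $p<\infty$ neither affects the limit in $n$.) With the conventions $\infty\cdot0=0$ and $0^0=1$, we have for every integer $m\ge0$
\begin{equation}\label{theta}
\theta m\le p\,\delta m,\qquad(1-\theta)^m\le(1+p\,\delta m)^{-1}.
\end{equation}

\subsection{The lag of the discrete obstacles}
Assumption \ref{disc} allows an obstacle to react late to a jump of $N^n$. This matters when $Y$ jumps out of the interval $[\xi_{-},\zeta_{-}]$, because the scheme is then pushed towards an obstacle that should no longer be there.

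\begin{definition}\label{lag}
A \emph{marked time} is a pair $(S,J)$ equal either to $(\tau_l,J_l)$ for some $l\ge1$, or to $(t,[t/\delta])$ for some $t\in[0,T]$. Let $I^n(S)$ be the longest block, possibly empty, of consecutive indices $j=J,J+1,\dots$ less than $n$ on which
\begin{align*}
\xi^n_j&>\tfrac12(\xi_{S-}+\xi_S),&&\text{if $S<T$ and }Y_S<\xi_{S-},\\
\zeta^n_j&<\tfrac12(\zeta_{S-}+\zeta_S),&&\text{if $S<T$ and }Y_S>\zeta_{S-}.
\end{align*}
In all other cases $I^n(S)=\emptyset$. The \emph{lag} at $S$ is $L^n(S):=\delta\,\#I^n(S)$.
\end{definition}
By $J_1$ convergence and right-continuity, $L^n(S)\to0$ in probability. Also, $L^n(t)=0$ for $t=0$, for $t=T$, and for every $t$ outside the countable set of times at which an obstacle jumps with positive probability.

\section{Convergence result}\label{sec:conv}

\begin{theorem}\label{main}
Let Assumptions \ref{data} and \ref{disc} hold. Let $(p,n)$ run through any sequence in $(0,\infty]\times\mathbb N$ with $p\to\infty$ and $n\to\infty$.
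\begin{enumerate}
\item[(a)] We have
\[
\E\int_0^T\big(|Y^{p,n}_s-Y_s|^2+|U^{p,n}_s-U_s|^2\big)ds\to0
\]
if and only if
\begin{equation}\label{L}
p\,L^n(\tau_l)\to0\ \text{ in probability, for every }l\ge1.\tag{L}
\end{equation}
\item[(b)] Assume \eqref{L}. Then $Z^{p,n}\to Z$ in measure on $\{\xi<\zeta\}$. Moreover $Y^{p,n}_t\to Y_t$ in $L^2$ for each $t$ such that $pL^n(t)\to0$ in probability. This includes $t=0$ and all but countably many $t$.
\item[(c)] Assume \eqref{L} and Mokobodzki's condition. Assume also that there are adapted sequences $X=X^{p,n}$ such that
\begin{equation}\label{M}
\max_j|X_j|+\sum_{j<n}\Big(|\bar X_j-X_j|+\theta\dist\big(X_j,[\xi^n_j,\zeta^n_j]\big)\Big)\quad\text{is bounded in }L^2.\tag{M}
\end{equation}
Then $\E\int_0^T|Z^{p,n}_s-Z_s|^rds\to0$ for $1\le r<2$, and $Z^{p,n}\to Z$ weakly in $\LL^2$. For $t$ as in (b) and all $F\in L^2(\mF_T)$, we have $\E[F\alpha^{p,n}_t]\to\E[F\alpha_t]$.
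\item[(d)] If, in the setting of (c), $\alpha$ is continuous, then $Z^{p,n}\to Z$ in $\LL^2$, and $\alpha^{p,n}_t\to\alpha_t$ in $L^2$ for every $t$.
\end{enumerate}
\end{theorem}

\begin{remark}[The double limit]
Suppose that $(\xi^n_{J_l},\zeta^n_{J_l})\to(\xi_{\tau_l},\zeta_{\tau_l})$ in probability for each $l$. Then the lags $L^n(\tau_l)$ vanish w.h.p., so \eqref{L} holds along \emph{every} sequence. This is the case when $(\xi^n,N^n)$ and $(\zeta^n,N^n)$ converge for the $J_1$ topology of $\R^2$-valued paths. Examples are continuous functions of $(t,W_t,N_t)$ evaluated on the walks, and It\^o processes discretized as in Lemma \ref{approx}(b). For such It\^o obstacles, \eqref{M} holds with $X=\xi^n$, and $\alpha$ is continuous because the obstacles have no predictable jumps. So (d) applies; this is the situation of \cite{DL2}.
\end{remark}

\begin{corollary}[The iterated limit]\label{iter}
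Let Assumptions \ref{data} and \ref{disc}(i)--(ii) hold, and suppose that $\sup_n\max_j\E(|\xi^n_j|^{r_0}+|\zeta^n_j|^{r_0})<\infty$ for some $r_0>2$. Say that an error tends to $0$ if its $\lim_{p\to\infty}\limsup_{n\to\infty}$, with $p$ finite, is $0$. In this sense the convergences in (a) and (b) hold, for every $t\in[0,T]$. Under Mokobodzki's condition so do those in (c), and those in (d) if $\alpha$ is continuous. Neither \eqref{L} nor \eqref{M} has to be assumed.
\end{corollary}

We first freeze the variables $y$ and $u$ in the driver. The resulting scheme is monotone, whatever the dependence of $g$ on $u$, and we prove its convergence in Sections \ref{s:fro} and \ref{s:key}. Part (a) follows in Section \ref{s:a}. The statements on $Z$ and $\alpha$ are proved in Section \ref{s:z}, and the corollary in Section \ref{s:it}.

\subsection{The frozen scheme}\label{s:fro}

Take adapted sequences with $\tilde y\to Y$ and $\tilde u\to U$ in $\LL^2$; they exist by Lemma \ref{approx}(a). Put
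\[
f_j(z)=g^n_j(\tilde y_j,z,\tilde u_j),\qquad f(t,z)=g(t,Y_{t-},z,U_t).
\]
A \emph{frozen scheme} is \eqref{scheme} with $x_j=\bar y_j+\delta f_j(z_j)$. In this subsection and the next, $y$ denotes a frozen scheme. We also use
\[
w_j:=q^{-1}\E_j[y_{j+1}\beta_{j+1}]=\bar y_j+(1-q)u_j.
\]

For adapted $h$, write $f_j(z_j)-f_j(h_j)=b_j(z_j-h_j)$ with $b$ adapted and $|b_j|\le C_g$. Let $Q=Q(h)$ be the probability with density $\prod_{j<n}(1+b_j\sqrt\delta e_{j+1})$. Then
\begin{equation}\label{lin}
\E^Q_jD_{j+1}=\bar D_j+\delta b_jz_j[D]
\end{equation}
for adapted $D$. In particular, $x_j=\E^Q_jy_{j+1}+\delta f_j(0)$ for $Q=Q(0)$. Since $\E_j(1+b_j\sqrt\delta e_{j+1})^3\le1+3C_g^2\delta$, H\"older's inequality gives $|\E^Q_jF|\le C(\E_j|F|^{3/2})^{2/3}$. By the inequalities of Jensen and Doob, for any stopping time $J$,
\begin{equation}\label{Q}
\|\E^Q_JF\|_1\le C\|F\|_{3/2},\qquad\big\|\max_j|\E^Q_jF|\big\|_2\le C\|F\|_2.
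\end{equation}

\begin{lemma}\label{ui}
The variables $\Gamma:=\max_j|y_j|$ are square-u.i., and the processes $w^2$ are uniformly integrable for $dP\otimes dt$.
\end{lemma}
\begin{proof}
Take $Q=Q(0)$. Since $|y_j|\le|x_j|\vee|\xi^n_j|\vee|\zeta^n_j|$, backward induction gives $|y_j|\le\E^Q_j[\Xi^n+\sum_{j\le i<n}\delta|f_i(0)|]$. The variables $F=\Xi^n+\sum_{i<n}\delta|f_i(0)|$ are square-u.i., because $f_\cdot(0)$ converges in $\LL^2$. For any constant $R$ we have $\Gamma\le R+\max_j\E^Q_j(F-R)^+$, so the first claim follows from \eqref{Q}.

Next, $|y_j|\le R+m_j$ for the martingale $m_j=\E_j(\Gamma-R)^+$. Hence $|w_j|\le R+m_j+|u_j[m]|$. By \eqref{bessel}, $\|m\|+\|u[m]\|\le C\|(\Gamma-R)^+\|_2$, which is uniformly small for large $R$.
\end{proof}

We say that step processes $X^n$ converge \emph{synchronously} to $X$ if
\[
X^n_t=C^n_t+\sum_{l\le N^n_t}c^n_l,\qquad X_t=C_t+\sum_{l\le N_t}c_l,
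\]
where $t\mapsto C_t$ is continuous and, in probability, $\sup_t|C^n_t-C_t|\to0$ and $c^n_l\to c_l$ on $\{\tau_l<T\}$.

Since $\xi^n\to\xi_-$ and $\zeta^n\to\zeta_-$ in $\LL^2$, Lemma \ref{approx}(a) shows that the obstacles cannot jump \emph{before} $N^n$ does:
\begin{equation}\label{nolead}
\xi^n_{J_l-1}\to\xi_{\tau_l-},\qquad\zeta^n_{J_l-1}\to\zeta_{\tau_l-}\qquad\text{in probability on }\{\tau_l<T\}.
\end{equation}

\begin{lemma}\label{path}
Let $(S,J)$ be a marked time, let $S'$ be a random variable with values in $[S,T]$, and let $I^n=I^n(S)\cup\bigcup_lI^n(\tau_l)$. If $X^n\to X$ synchronously on $\{S<T\}$, then on this event
\[
\max\{\xi^n_j-X^n_j:\ j\ge J,\ t_j\le S',\ j\notin I^n\}\le\sup_{[S,S']}(Y-X)+o(1),
\]
where $o(1)\to0$ in probability. The same holds with $X^n_j-\zeta^n_j$ on the left and $X-Y$ on the right.
\end{lemma}
\begin{proof}
By passing to subsequences we may assume that all the convergences involved, including \eqref{nolead}, hold almost surely. Fix $\omega$, and time changes $\psi_n$ tending uniformly to the identity with $\sup|\xi^n\circ\psi_n-\xi|\to0$. Let $j=j_n$ be indices as in the maximum. Along a further subsequence $t_j\to t\in[S,S']$, and one of two alternatives holds throughout: either $t_j\ge\psi_n(t)$ and $\xi^n_j\to\xi_t$, or $t_j<\psi_n(t)$ and $\xi^n_j\to\xi_{t-}$. We may also assume that one of the following cases holds throughout.

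\emph{Case 1: $t>S$ and $N$ does not jump at $t$.} Then $X^n_j\to X_t=X_{t-}$, and $\lim\xi^n_j\le Y_t\vee Y_{t-}$.

\emph{Case 2: $S<t=\tau_l<T$ and $j<J_l$.} Then $X^n_j\to X_{t-}$. If $t_j\ge\psi_n(t)$, then $\xi^n_{J_l-1}\to\xi_t$ as well, so $\xi_t=\xi_{t-}$ by \eqref{nolead}. Under either alternative, $\lim\xi^n_j=\xi_{t-}\le Y_{t-}$.

\emph{Case 3: $t=S$, or $t=\tau_l<T$ and $j\ge J_l$.} Then $X^n_j\to X_t$. Suppose that $\lim\xi^n_j>Y_t$. Then $t_j<\psi_n(t)$ and $\xi_{t-}>Y_t\ge\xi_t$. So $\xi^n_i\to\xi_{t-}$ uniformly over the indices $i$ from $J$ (respectively $J_l$) to $j$. For large $n$ this puts $j$ in $I^n$, a contradiction. Hence $\lim\xi^n_j\le Y_t$.

In each case $\lim(\xi^n_j-X^n_j)\le\sup_{[S,S']}(Y-X)$. The proof for $\zeta^n$ is symmetric.
\end{proof}

\subsection{Convergence of the frozen scheme}\label{s:key}

\begin{proposition}\label{key}
Assume \eqref{L}, and let $(S,J)$ be a marked time with $pL^n(S)\to0$ in probability. Then $y_J\to Y_S$ in $L^2$.
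\end{proposition}
\begin{proof}
The events $\{S=T\}$ and $\{J=n\}$ differ by an event of vanishing probability, and $y_n\to Y_T$. By Lemma \ref{ui} it thus suffices to prove convergence in probability on $\{S<T\}$. Lemma \ref{approx}(d) provides $\mF^n_J$-measurable variables $c^n$, bounded in $L^2$, with $c^n\to Y_S$ in probability on $\{S<T\}$. We show that for every $\eps>0$
\begin{equation}\label{goal}
\limsup\E\big[\ind_{J<n}(y_J-c^n-4\eps)^+\big]\le\eps.
\end{equation}
The corresponding lower bound follows by exchanging the roles of the two obstacles.

\emph{Step 1: a forward process.} Let $(Y^m,Z^m,U^m,A^m,K^m)$ be the solutions from Proposition \ref{ext}(i). As $m\to\infty$,
\[
V_m:=2\sup_t|Y^m_t-Y_t|+C_g\int_0^T(|Y^m_t-Y_t|+|U^m_t-U_t|)\,dt\to0\quad\text{in }L^2.
\]
Fix $m$, and let $\sigma=\inf\{t\ge S:Y^m_t\ge\zeta^m_t-\eps\}$. Then $\sigma\le T$ and $Y^m_\sigma\ge\zeta_\sigma-\eps$. On $(S,\sigma]$ we have $Y^m_-\le\zeta^m_--\eps$, so $K^m$ is constant on $[S,\sigma]$. Put $H=Z^m\ind_{(S,\sigma]}$, $H'=U^m\ind_{(S,\sigma]}$ and
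\[
R_t=-\int_0^tf(s,H_s)\,ds+\int_0^tH_s\,dW_s+\int_0^tH'_s\,d\tilde N_s,\qquad X_t=Y_S+4\eps+R_t-R_S.
\]
Since $A^m$ is nondecreasing, the equation for $Y^m$ gives
\begin{equation}\label{above}
X_t\ge(Y_t\vee Y^m_t)+4\eps-V_m\qquad\text{on }[S,\sigma].
\end{equation}
After $\sigma$ we have $dX_t=-f(t,0)\,dt$. Hence the $L^2$ norm of $\sup_{[S,T]}X^-$ is bounded \emph{uniformly in $m$}.

On $\Omega_m=\{S<T,\ V_m\le\eps\}$, \eqref{above} gives $X_\sigma\ge\zeta_\sigma+2\eps$. Let $S'$ be the midpoint of $\sigma$ and $\inf\{t\ge\sigma:X_t<\zeta_t+\eps\}\wedge T$. By right-continuity, on $\Omega_m$,
\begin{equation}\label{props}
X\ge Y+\eps\ \text{ on }[S,S'],\qquad X\ge\zeta+\eps\ \text{ on }[\sigma,S'],\qquad S'>\sigma\ \text{ if }\sigma<T.
\end{equation}

\emph{Step 2: comparison on the tree.} Take adapted $h\to H$ and $h'\to H'$ in $\LL^2$. Set $R^n_0=0$ and
\[
R^n_{j+1}=R^n_j-\delta f_j(h_j)+h_j\sqrt\delta e_{j+1}+h'_j\eta_{j+1},\qquad X^n_j=c^n+4\eps+R^n_j-R^n_J.
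\]
By \eqref{gconv} and Lemma \ref{approx}(b), $\max_j|X^n_j|$ is bounded in $L^2$ for our fixed $m$, and $X^n\to X$ synchronously on $\{S<T\}$. With $Q=Q(h)$, \eqref{lin} gives $x_j-X^n_j=\E^Q_j(y_{j+1}-X^n_{j+1})$ for $J\le j<n$. Moreover
\[
\pi_j(x_j)-X^n_j\le\ind_{X^n_j<\zeta^n_j}(x_j-X^n_j)^++(\xi^n_j-X^n_j)^+.
\]
Therefore $D_j=(y_j-X^n_j)^+$ satisfies
\[
D_j\le\big(1-\theta\ind_{X^n_j\ge\zeta^n_j}\big)\,\E^Q_jD_{j+1}+\theta(\xi^n_j-X^n_j)^+.
\]
Define
\[
\rho=\min\Big\{j\ge J:\sum_{i=J}^j\theta(\xi^n_i-X^n_i)^+>\eps\Big\}\wedge n,\qquad\nu=\#\{j:\ J\le j<\rho,\ X^n_j\ge\zeta^n_j\}.
\]
Iterating the last inequality from $J$ to the stopping time $\rho$ yields
\begin{equation}\label{iterated}
\ind_{J<n}D_J\le\eps+\E^Q_JF,\qquad F:=\ind_{J<n}(1-\theta)^\nu D_\rho.
\end{equation}

\emph{Step 3: the limit.} Let $I^n$ be as in Lemma \ref{path}. By our hypotheses and \eqref{theta}, $\theta\,\#I^n\to0$ in probability. By Lemma \ref{path} and \eqref{props}, w.h.p.\ on $\Omega_m$ only indices in $I^n$ contribute to $\sum_{j\ge J,\,t_j\le S'}\theta(\xi^n_j-X^n_j)^+$. This sum therefore tends to $0$ in probability on $\Omega_m$, and $t_\rho\ge S'$ w.h.p.\ there.

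On $\Omega_m\cap\{\sigma=T\}$ we have $X_T\ge\xi_T+\eps$, so $\rho=n$ and $D_n=0$ w.h.p. On $\Omega_m\cap\{\sigma<T\}$, the convergence in measure of $X^n-\zeta^n$ and \eqref{props} give $\delta\nu\ge(S'-\sigma)/2$ w.h.p., so $(1-\theta)^\nu\to0$ by \eqref{theta}. In all cases $0\le F\le\Gamma+\max_{j\ge J}(X^n_j)^-$, which is bounded in $L^2$. It follows that $F\ind_{\Omega_m}\to0$ and $F\ind_{S=T}\to0$ in $L^{3/2}$.

On $\{S<T\}$, $\max_{j\ge J}(X^n_j)^-$ converges to $\sup_{[S,T]}X^-$ in probability, hence in $L^{3/2}$. By Step 1 and H\"older's inequality,
\[
\limsup\|F\|_{3/2}\le C\,P(V_m>\eps)^{1/6},
\]
with $C$ independent of $m$. The variable $D_J=(y_J-c^n-4\eps)^+$ does not depend on $m$ either. So \eqref{goal} follows from \eqref{iterated} and \eqref{Q} on letting $m\to\infty$.
\end{proof}

\begin{corollary}\label{frozen}
Under \eqref{L}, a frozen scheme satisfies $y\to Y$, $\bar y\to Y$ and $u\to U$ in $\LL^2$.
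\end{corollary}
\begin{proof}
Proposition \ref{key} applies to almost every deterministic time, so $y\to Y$ by Lemma \ref{ui}. By Jensen's inequality and the continuity of translations in $\LL^2$,
\begin{equation}\label{bar}
\|y-Y\|\to0\quad\Longrightarrow\quad\|\bar y-y\|^2\le\delta\sum_{j<n}\E(y_{j+1}-y_j)^2\to0.
\end{equation}
Let $\tilde w=\tilde y+\tilde u$, which tends to $Y_-+U$ in $\LL^2$. By the definition of $w$,
\[
\E\sum_{j<n}\delta|w_j-\tilde w_j|\le\frac\delta q\,\E\sum_{l\le N^n_T}|y_{J_l}-\tilde w_{J_l-1}|.
\]
On $\{\tau_l<T\}$ both $y_{J_l}$ and $\tilde w_{J_l-1}$ tend to $Y_{\tau_l}$, by Proposition \ref{key} and Lemma \ref{approx}(a). So the last sum tends to $0$ in probability. It is at most $N^n_T\big(\Gamma+(\sum_j\tilde w_j^2\beta_{j+1})^{1/2}\big)$, which is bounded in $L^{3/2}$. Hence $w\to Y_-+U$ in measure, and in $\LL^2$ by Lemma \ref{ui}. Finally, $u=(w-\bar y)/(1-q)$.
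\end{proof}

\subsection{The criterion for the convergence of $(Y,U)$}\label{s:a}

From now on $y$ denotes the scheme \eqref{scheme}. Note that \emph{if $(y,u)\to(Y,U)$ in $\LL^2$, then $y$ is itself a frozen scheme}: take $(\tilde y,\tilde u)=(\bar y,u)$ and use \eqref{bar}.

\begin{proof}[Sufficiency of \eqref{L}]
Let $(y',z',u',x')$ be a frozen scheme. The map $(1-\theta)\mathrm{id}+\theta\pi_j$ is $1$-Lipschitz, so $|y_j-y'_j|\le|x_j-x'_j|$. Thus Lemma \ref{l2} applies to $D=y-y'$ with $r_j=C_g(|\bar y'_j-\tilde y_j|+|u'_j-\tilde u_j|)$. By Corollary \ref{frozen}, $\|r\|\to0$, and hence $(y,u)\to(Y,U)$ in $\LL^2$. Now $y$ is a frozen scheme, so Proposition \ref{key} also gives the assertion on $Y^{p,n}_t$ in (b).
\end{proof}

\begin{proof}[Necessity of \eqref{L}]
Assume that $(y,u)\to(Y,U)$ in $\LL^2$. Then Section \ref{s:fro} applies to $y$, and $w\to Y_-+U$ in $\LL^2$. Fix $l$, and write $(\tau,J)=(\tau_l,J_l)$ and $c^n=w_{J-1}\ind_{l\le N^n_T}$. The $c^n$ are bounded in $L^2$ by \eqref{jumpiso}, and $c^n\to Y_\tau$ in probability on $\{\tau<T\}$. Fix $\eps>0$, and $\gamma>0$ such that $P(Y_\tau=\xi_{\tau-}-2\gamma)=0$. Put
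\[
G=\{\tau<T,\ Y_\tau<\xi_{\tau-}-2\gamma\},\qquad G^n=\{l\le N^n_T,\ w_{J-1}<\xi^n_{J-1}-2\gamma\}.
\]
By \eqref{nolead}, $P(G^n\triangle G)\to0$. Let $D_j=y_j-c^n+\eps$ for $j\ge J$. Since $\E_j[\beta_{j+1}(y_{j+1}-w_j)]=0$, summing over the values $j$ of $J-1$ gives
\begin{equation}\label{mean}
\E[\ind_{G^n}D_J]=\eps P(G^n)\le\eps.
\end{equation}

Next we choose deterministic integers $i_n$ such that
\[
i_n\delta\to0,\qquad L^n(\tau)\le i_n\delta\ \text{ w.h.p.},\qquad y_{(J+i_n)\wedge n}\to Y_\tau\ \text{ in probability}.
\]
To do so, extend all paths as constants after $T$. For fixed $h>0$,
\[
\frac1h\int_h^{2h}\E\big[|Y^{p,n}_{t_J+s}-Y_\tau|\wedge1\big]ds\ \longrightarrow\ \frac1h\int_h^{2h}\E\big[|Y_{\tau+s}-Y_\tau|\wedge1\big]ds,
\]
and the right side tends to $0$ with $h$. Let $h=h_n\to0$ slowly enough. Pick $s_n\in[h_n,2h_n]$ at which the integrand on the left is at most its average, and take $i_n=[s_n/\delta]$.

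Define the stopping times
\[
\rho=\min\{j\ge J:\zeta^n_j<c^n-\eps\}\wedge(J+i_n)\wedge n,\qquad\rho'=\min\{j\ge J:\xi^n_j<c^n+\gamma\}\wedge\rho,
\]
and take $Q=Q(0)$. For $J\le j<\rho$ we have $y_j\ge x_j\wedge(c^n-\eps)$, and for $J\le j<\rho'$ we have $\pi_j(x_j)\ge c^n+\gamma$. These give, respectively,
\[
D_j^-\le\E^Q_jD_{j+1}^-+\delta|f_j(0)|,\qquad D_j\ge(1-\theta)\E^Q_jD_{j+1}+\theta\gamma-\delta|f_j(0)|.
\]
Iterate the second inequality from $J$ to $\rho'$, and the first from $\rho'$ to $\rho$. This yields
\begin{equation}\label{lower}
D_J\ge\gamma\,\E^Q_J\big[1-(1-\theta)^{\rho'-J}\big]-\E^Q_J\Big[D_\rho^-+\sum_{J\le j<\rho}\delta|f_j(0)|\Big].
\end{equation}

Uniformly for $J\le j\le J+i_n$, the distances from $\zeta^n_j$ to $\{\zeta_{\tau-},\zeta_\tau\}$ and from $\xi^n_j$ to $\{\xi_{\tau-},\xi_\tau\}$ tend to $0$ in probability on $G$. On $G$ both $\zeta_{\tau-}$ and $\zeta_\tau$ are at least $Y_\tau$, so $\rho=J+i_n$ w.h.p. For $j\in I^n(\tau)$ the value $\xi^n_j$ must be close to $\xi_{\tau-}$, so $\rho'-J\ge\#I^n(\tau)$ w.h.p.\ on $G$.

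The last bracket in \eqref{lower}, multiplied by $\ind_{G^n}$, thus tends to $0$ in probability. It is bounded in $L^2$, so by \eqref{Q} its contribution tends to $0$ in $L^1$. In the first term we may replace $Q$ by $P$ in the limit, because the density $\prod_{J\le j<\rho}(1+b_j\sqrt\delta e_{j+1})$ has mean $1$ and second moment at most $\exp(C_g^2i_n\delta)\to1$. With \eqref{mean} and \eqref{theta} we obtain
\[
\gamma\limsup\E\Big[\ind_G\Big(1-\frac1{1+pL^n(\tau)}\Big)\Big]\le\eps.
\]
Let $\eps\to0$ and then $\gamma\to0$. We conclude that $pL^n(\tau)\to0$ in probability on $\{Y_\tau<\xi_{\tau-}\}$. The event $\{Y_\tau>\zeta_{\tau-}\}$ is treated symmetrically, and elsewhere the lag is zero.
\end{proof}

\subsection{Convergence of $Z$ and of the reflecting process}\label{s:z}

In this subsection \eqref{L} holds, and we write $g_j=g^n_j(\bar y_j,z_j,u_j)$. We know that $(y,\bar y,u)\to(Y,Y,U)$ in $\LL^2$ and that $\Gamma$ is square-u.i.

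\begin{lemma}\label{zlem}
Let $i$ be a deterministic index and $\rho$ a stopping time with $i\le\rho\le n$, both depending on $(p,n)$. Suppose that \eqref{M} holds with the sum restricted to $i\le j<\rho$.
\begin{enumerate}
\item[(i)] $V:=\sum_{i\le j<\rho}(a_j+k_j)$ is bounded in $L^2$, and $z\ind_{[t_i,t_\rho)}$ is bounded in $\LL^2$.
\item[(ii)] Let $Y'\in\mQ$ have Brownian integrand $Z'$. If $(Y-Y')\ind_{[t_i,t_\rho)}\to0$ in measure, then $(z-Z')\ind_{[t_i,t_\rho)}\to0$ in measure.
\end{enumerate}
\end{lemma}
\begin{proof}
Sums without limits run over $i\le j<\rho$.

(i) Let $D=y-X$ and $d_j=\dist(X_j,[\xi^n_j,\zeta^n_j])$. The point $\pi_j(x_j)$ lies between $x_j$ and $\pi_j(X_j)$, so
\[
|\pi_j(x_j)-X_j|\le|x_j-X_j|-|x_j-\pi_j(x_j)|+2d_j.
\]
Since $a_j+k_j=\theta|x_j-\pi_j(x_j)|$, it follows that
\[
a_j+k_j\le\E_j|D_{j+1}|-|D_j|+r_j,\qquad r_j:=\delta|g_j|+|\bar X_j-X_j|+2\theta d_j.
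\]
With $F=\max_j|D_j|+\sum r_j$ we get $\E_j\sum_{j\le j'<\rho}(a_{j'}+k_{j'})\le\E_jF$ for $j\ge i$. Hence
\[
\E V^2\le2\,\E\sum(a_j+k_j)\sum_{j\le j'<\rho}(a_{j'}+k_{j'})\le2\,\E[VF].
\]
Writing $\kappa=\|z\ind_{[t_i,t_\rho)}\|$, we obtain $\|V\|_2\le2\|F\|_2\le C(1+\kappa)$. By \eqref{bessel} and \eqref{energy},
\[
\kappa^2\le\E\Gamma^2+2\,\E\Big[\Gamma\Big(\sum\delta|g_j|+V\Big)\Big]\le C(1+\kappa).
\]
This proves (i).

(ii) Let $X'$ be the approximation of $Y'$ given by Lemma \ref{approx}(c), and now let $D=y-X'$. By (i), $\max_j|D_j|+\sum|\bar D_j-D_j|$ is bounded in $L^2$. Also $D\ind_{[t_i,t_\rho)}\to0$ in measure. We must show the same for $z[D]$.

Let $\chi(x)=(-\eps)\vee x\wedge\eps$ and $\Phi(x)=\int_0^x\chi$. Then $0\le\Phi(x)\le\eps|x|$ and
\[
\Phi(x')-\Phi(x)\ge\chi(x)(x'-x)+\tfrac12(\chi(x')-\chi(x))^2.
\]
Apply this with $x=D_j$ and $x'=D_{j+1}$, and sum. We get
\[
\E\sum\delta z_j[\chi(D)]^2\le\E\sum(\chi(D_{j+1})-\chi(D_j))^2\le2\eps\,\E\Big[|D_\rho|+\sum|\bar D_j-D_j|\Big]\le C\eps.
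\]
Given $\mF^n_j$, consider the two values of $D_{j+1}$ on $\{\beta_{j+1}=0\}$. If both lie in $[-\eps,\eps]$, then $|z_j[D-\chi(D)]|\le\delta^{-1/2}\E_j[|D_{j+1}|\beta_{j+1}]$. Otherwise $P(|D_{j+1}|>\eps\,|\,\mF^n_j)\ge1/3$. Therefore
\[
\E\sum\delta\big(|z_j[D]|\wedge1\big)\le C\sqrt\eps+\sqrt\delta\,\E\big[N^n_T\max_j|D_j|\big]+3\,\E\sum\delta\ind_{|D_{j+1}|>\eps}.
\]
The last two terms tend to $0$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[End of the proof of (b)]
Fix $(s,c,\gamma)$ as in \eqref{sig}, with $\gamma>0$ and with both obstacles a.s.\ continuous at $s$. Let $i=[s/\delta]$ and
\[
\rho=\min\{j\ge i:\ c\notin[\xi^n_j+\gamma/2,\zeta^n_j-\gamma/2]\}\wedge n.
\]
By $J_1$ convergence and right-continuity, $\sigma(s,c,\gamma)-o(1)\le t_\rho\le\sigma(s,c,0)+o(1)$ in probability. Apply Lemma \ref{zlem} with $X\equiv c$, taking for $Y'$ the process given by Proposition \ref{ext}(ii) on $[s,\sigma(s,c,0))$. We find that $z\to Z$ in measure on $[s,\sigma(s,c,\gamma))$. Countably many such intervals cover $\{\xi<\zeta\}$ up to a null set.
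\end{proof}

\begin{proof}[Proof of (c)]
Apply Lemma \ref{zlem} with $i=0$, $\rho=n$ and $Y'=Y$. Then $z$ is bounded in $\LL^2$ and converges to $Z$ in measure. So it converges weakly in $\LL^2$, and strongly in $L^r(dP\otimes dt)$ for $r<2$.

Put $M^n_t=\sum_{j<[t/\delta]}(y_{j+1}-\bar y_j)$ and $M=\int Z\,dW+\int U\,d\tilde N$. Then
\begin{equation}\label{alpha}
\alpha^{p,n}_t=y_0-Y^{p,n}_t-\sum_{j<[t/\delta]}\delta g_j+M^n_t.
\end{equation}
All terms other than $M^n_t$ are bounded in $L^2$, so $M^n_t$ is too. The sum converges in $L^1$ by \eqref{gconv}, hence weakly in $L^2$. It remains to treat $M^n_t$. Write $F=\E F+\int_0^TH\,dW+\int_0^TH'd\tilde N$, and let $F^n$ be its discrete version from Lemma \ref{approx}(b), with integrands $h,h'$. Then $F^n\to F$ in $L^2$, and
\[
\E[F^nM^n_t]=\E\sum_{j<[t/\delta]}\big(\delta h_jz_j+q(1-q)h'_ju_j\big)\to\E\int_0^t(H_sZ_s+\lambda H'_sU_s)\,ds=\E[FM_t].\qedhere
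\]
\end{proof}

\begin{proof}[Proof of (d)]
For $\eps>0$ let $\alpha^\eps_t=\eps^{-1}\int_{t-\eps}^t\alpha_s\,ds$, with $\alpha_s=0$ for $s<0$. As $\alpha$ is continuous, $\omega_\eps:=\sup_t|\alpha_t-\alpha^\eps_t|\to0$ in $L^2$ when $\eps\to0$. The process $X=Y+\alpha-\alpha^\eps$ has martingale part $M$ and a drift $B\in\HH^2$, and $\int_0^T|B_t|dt$ is bounded in $L^2$ uniformly in $\eps$. Let $X^n$ be its discrete version from Lemma \ref{approx}(b), with drift $b$, and let $D=y-X^n$. By \eqref{energy},
\[
\E\sum_{j<n}(D_{j+1}-\bar D_j)^2\le\E D_n^2+2\,\E\sum_{j<n}\delta D_j(g_j+b_j)+2\,\E\sum_{j<n}D_j(a_j-k_j).
\]
We have $|Y-X|\le\omega_\eps$. In $\LL^2$, $D\to Y-X$, $b\to B$, and $(g_j)$ is bounded. So the upper limit of the first two terms on the right is at most $C\|\omega_\eps\|_2$, with $C$ independent of $\eps$.

For the third term, note that $y_j\le\xi^n_j$ when $a_j>0$, and $y_j\ge\zeta^n_j$ when $k_j>0$. Lemma \ref{path}, with $S=0$ and $S'=T$, therefore gives
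\[
D_j(a_j-k_j)\le(\omega_\eps+o(1))(a_j+k_j)\qquad\text{uniformly in }j\notin I^n.
\]
With $V=\sum_{j<n}(a_j+k_j)$, we also have $\sum_{j\in I^n}(a_j+k_j)\le\theta\,\#I^n\,(\Gamma+V+\Xi^n)\to0$ in probability. Hence $\big(\sum_jD_j(a_j-k_j)-\omega_\eps V\big)^+\to0$ in probability. This quantity is at most $V\max_j|D_j|$, which is uniformly integrable, since $V$ is bounded in $L^2$ and $\max_j|D_j|$ is square-u.i. So the third term also has upper limit at most $C\|\omega_\eps\|_2$.

Since $z[X^n]\to Z$ in $\LL^2$ and the martingale part of $X^n_t$ tends to $M_t$ in $L^2$, we obtain
\[
\limsup\big(\|z-Z\|^2+\|M^n_t-M_t\|_2^2\big)\le C\|\omega_\eps\|_2.
\]
Let $\eps\to0$. Finally, $Y_t=Y_{t-}$ a.s., so $L^n(t)=0$ for every $t$. All terms on the right of \eqref{alpha} thus converge in $L^2$.
\end{proof}

\subsection{Proof of Corollary \ref{iter}}\label{s:it}

The variables $\Xi^n$ converge in probability to $\sup_t(|\xi_t|\vee|\zeta_t|)\in L^2$. If $R_n\to\infty$ slowly enough, $\Xi^n\wedge R_n$ converges in $L^2$. The obstacles $\xi'^n,\zeta'^n$ obtained by truncation at $\pm R_n$ then satisfy Assumption \ref{disc}. By the moment bound, $\max_j(\|\xi^n_j-\xi'^n_j\|_2+\|\zeta^n_j-\zeta'^n_j\|_2)\to0$. For fixed $p<\infty$, apply Lemma \ref{l2} to the difference of the two schemes, with $r_j=p(|\xi^n_j-\xi'^n_j|+|\zeta^n_j-\zeta'^n_j|)$. Together with \eqref{alpha}, it shows that truncation changes none of the errors in the limit $n\to\infty$. So we may assume Assumption \ref{disc}(iii).

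Suppose that one of the errors, for a given $t$, does not tend to $0$. Then it stays bounded away from $0$ along a sequence $(p_m,n_m)$, where $p_m\to\infty$ is finite and each $n_m$ can be taken as large as we wish. The lags do not depend on $p$ and tend to $0$ in probability. We can therefore arrange that \eqref{L} holds and that $p_mL^{n_m}(t)\to0$ in probability. Under Mokobodzki's condition, let $X^n$ approximate $Y\in\mQ$ as in Lemma \ref{approx}(c). Then
\[
\Big\|\sum_{j<n}\theta\dist(X^n_j,[\xi^n_j,\zeta^n_j])\Big\|_2\le p\sqrt T\big(\|X^n-Y\|+\|\xi^n-\xi\|+\|\zeta^n-\zeta\|\big),
\]
so we can also arrange \eqref{M}. This contradicts Theorem \ref{main}.\qed

\section{Examples}\label{sec:ex}

In all three examples $g=g^n=0$, the obstacles are bounded, and Mokobodzki's condition and Assumption \ref{disc} hold. So the hypotheses of \cite[Theorem 4.1]{DL1} are satisfied.

\medskip
\noindent\textbf{Example 1: no sequence of penalties works for all discretizations.}
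Let $T=\lambda=1$ and $\xi_t=t\ind_{N_t=0}$. Let $\zeta_t=1$ for $t<1$, and $\zeta_1=\xi_1$. The martingale $e^{t-1}\ind_{N_t=0}$ lies between the obstacles, so it equals $Y$, and $Y_0=e^{-1}$.

Given any $p_n\to\infty$ in $(0,\infty]$, let $m_n=\lceil n(p_n\wedge n)^{-1/2}\rceil$. Then $m_n\delta\to0$ and $p_nm_n\delta\to\infty$. Take $\xi^n_j=t_j\ind_{j<J_1+m_n}$, with $\zeta^n_j=1$ for $j<n$ and $\zeta^n_n=\xi^n_n$. We have $0\le y_j\le1$, so $k_j=0$ and $y$ is a supermartingale. On $\{J_1=n\}$ we have $y_{J_1}=1$. On $\{J_1+m_n\le n\}$, the inequality $y_j\ge(1-\theta)\bar y_j+\theta\xi^n_j$ gives $y_{J_1}\ge t_{J_1}(1-(1-\theta)^{m_n})$. Recalling that $\tau_1$ is capped at $1$, we get
\[
\liminf_nY^{p_n,n}_0\ge\liminf_n\E y_{J_1}\ge\E\tau_1=1-e^{-1}>Y_0.
\]

\medskip
\noindent\textbf{Example 2: $Z$ does not converge in $L^2$.}
Let $\tau$ be the first time $W$ reaches $1$, and let $\xi_t=\ind_{t<\tau\wedge T}$ and $\zeta_t=2\cdot\ind_{t<T}$. As $\tau\wedge T$ is predictable, the solution is $Y=\xi$, $Z=U=0$, $\alpha=1-\xi$. Let $\nu=\inf\{j:W^n_{t_j}\ge1\}$, and take $\xi^n_j=\ind_{j<\nu\wedge n}$ and $\zeta^n_j=2\cdot\ind_{j<n}$. All lags vanish, and \eqref{M} holds with $X\equiv1$. We claim that, along every sequence $(p,n)\to\infty$ and for $0<t<T$,
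\begin{equation}\label{defect}
\E\int_0^t|Z^{p,n}_s-Z_s|^2ds\to\tfrac12P(\tau\le t)>0.
\end{equation}
In particular, \eqref{old} is false for $r=2$.

We have $y_j=0$ for $j\ge\nu\wedge n$, and $1-y_j=(1-\theta)(1-\bar y_j)$ for $j<\nu\wedge n$. Let $b\in[0,1)$ solve $(1-\theta)(1+b^2)=2b$. Put
\[
d_j=\lceil\delta^{-1/2}\rceil-\sum_{i\le j\wedge\nu}e_i,\qquad s_j=b^{d_j},\qquad r_j=1-y_j-s_j.
\]
For $j<\nu$ we have $s_j=(1-\theta)\bar s_j$. Hence $r_j=(1-\theta)\bar r_j$ for all $j<n$, and $0\le r_j\le(1-\theta)^{n-j}$. Let $m$ be $[t/\delta]$ or $[t/\delta]+1$. By \eqref{energy}, $\E\sum_{j<m}\delta z_j[r]^2\le\E r_m^2\to0$. On the other hand, for $j<\nu$,
\[
\delta z_j[s]^2=\tfrac14b^{2d_j-2}(1-b^2)^2=\tfrac12\big(\E_js_{j+1}^2-s_j^2\big),
\]
and the two outer expressions vanish for $j\ge\nu$. So $\E\sum_{j<m}\delta z_j[s]^2=\frac12(\E s_m^2-s_0^2)$. By Theorem \ref{main}(b), $s_0\to0$ and $\E s_{[t'/\delta]}^2\to P(\tau\le t')$ for every $t'<T$. As $\E s_j^2$ is nondecreasing in $j$, we get $\E s_m^2\to P(\tau\le t)$ for both choices of $m$. Since $z=-z[s]-z[r]$, \eqref{defect} follows.

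Thus continuity of $\alpha$ cannot be dropped from (d). We do not claim that it is necessary for each individual pair of obstacles.

\medskip
\noindent\textbf{Example 3: touching obstacles.}
Let $\xi=\zeta=0$ and $p=\infty$, and take $\xi^n_j=\zeta^n_j=\delta^{1/4}e_j$, with $e_0=0$. Then \eqref{L} holds, but $z_j=\delta^{-1/4}$ for all $j$, while $Z=0$. Hence (b) does not extend to $\{\xi=\zeta\}$, and \eqref{M} cannot be dropped from (c).

\appendix

\section{Obstacles without Mokobodzki's condition}\label{app:A}

\begin{lemma}\label{lip}
Consider two solutions of \eqref{bsde} with the same driver and with obstacles $(\xi,\zeta)$ and $(\xi',\zeta')$. Let $S\le S'\le T$ be stopping times. Let $\Theta\in L^2(\mF_T)$ dominate $|Y_{S'}-Y'_{S'}|$, and also $|\xi-\xi'|$ and $|\zeta-\zeta'|$ on $[S,S')$. Then
\[
\E\Big[\sup_{[S,S']}|Y-Y'|^2+\int_S^{S'}|U_t-U'_t|^2dt\Big]\le C\,\E\Theta^2,\qquad C=C(C_g,\lambda,T).
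\]
\end{lemma}
\begin{proof}
Let $c=3C_g+2\lambda$. Let $(\phi,Z^\phi,U^\phi)$ solve the BSDE without reflection that has terminal value $\Theta$ and driver $c(|y|+|z|+|u|)$. By the standard theory \cite{TL}, it exists and $\|\phi\|_{\mS^2}+\|U^\phi\|\le C\|\Theta\|_2$. The driver is nonnegative, so $\phi_t\ge\E[\Theta|\mF_t]$. Thus $\phi$ dominates the differences of the obstacles on $[S,S')$, and $\phi_{S'}\ge|Y_{S'}-Y'_{S'}|$.

Denote differences of the two solutions by hats. Let $\Pi=(|\hat Y|-\phi)^+$, and let $\Pi^*=(|\hat Y_-+\hat U|-\phi_--U^\phi)^+$ be the value that $\Pi$ takes if $N$ jumps. Almost everywhere,
\begin{equation}\label{U}
|\hat Y|\le\phi+\Pi,\qquad|\hat U|\le2\phi+|U^\phi|+\Pi+\Pi^*.
\end{equation}
In terms of the uncompensated process $N$,
\[
d(\pm\hat Y-\phi)=\mu^\pm dt+(\pm\hat Z-Z^\phi)\,dW+(\pm\hat U-U^\phi)\,dN\mp d\hat\alpha,
\]
where, by \eqref{U} and the choice of $c$,
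\[
\mu^\pm=\mp\hat g+c(\phi+|Z^\phi|+|U^\phi|)-\lambda(\pm\hat U-U^\phi)\ge-C_g|\pm\hat Z-Z^\phi|-c(\Pi+\Pi^*).
\]
On $(S,S']\cap\{\hat Y_->\phi_-\}$ we have $Y_->\xi_-$ and $Y'_-<\zeta'_-$, so $-d\hat\alpha=dK+dA'\ge0$. Symmetrically, $d\hat\alpha\ge0$ on $(S,S']\cap\{-\hat Y_->\phi_-\}$.

Apply the It\^o--Meyer formula to $\Pi^2=((\hat Y-\phi)^+)^2+((-\hat Y-\phi)^+)^2$. The jumps of $\hat\alpha$ do not coincide with those of $N$, and by convexity their correction terms are nonnegative. The second-order term absorbs the term in $|\pm\hat Z-Z^\phi|$. Up to a local martingale, on $(S,S']$,
\[
d\Pi^2\ge\big(-C_g^2\Pi^2-2c\,\Pi(\Pi+\Pi^*)+\lambda((\Pi^*)^2-\Pi^2)\big)dt\ge-C\,\Pi^2dt.
\]
So $e^{Ct}\Pi_t^2$ is a local submartingale on $[S,S']$. It has an integrable supremum and vanishes at $S'$. Hence $\Pi=0$ on $[S,S']$. Then $\lambda\E\int_S^{S'}\Pi^*dt=\E\int_{(S,S']}\Pi\,dN=0$, and \eqref{U} gives the result.
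\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
(i) Given $\eps>0$, let $S_0=0$ and $S_{i+1}=\inf\{t>S_i:|\xi_t-\xi_{S_i}|>\eps\}\wedge T$. Almost surely $S_i=T$ for large $i$. The process $\sum_{i<i_0}\xi_{S_i}\ind_{[S_i,S_{i+1})}+\xi_T\ind_{\{T\}}$ belongs to $\mQ$, and for large $i_0$ it is within $2\eps$ of $\xi$ in $\mS^2$. So there are $X^m\in\mQ$ with $X^m\to\xi$ in $\mS^2$ and $X^m_T=\xi_T$. Take $\xi^m=\xi\wedge X^m$ and $\zeta^m=\zeta\vee X^m$. Lemma \ref{lip} on $[0,T]$ gives the convergence of $(Y^m,U^m)$ and the independence of the limit. The last two properties pass to the limit; for the second, use \eqref{jumpiso}.

(ii) Let $X\in\mQ$ lie between the obstacles on $[S,S')$. Define $(\xi',\zeta')$ to be $(X,X)$ on $[0,S)$, $(\xi,\zeta)$ on $[S,S')$, and $(Y_{S'},Y_{S'})$ on $[S',T]$. The process $X\ind_{[0,S')}+Y_{S'}\ind_{[S',T]}\in\mQ$ lies between these obstacles, so Theorem \ref{exist} gives a solution $(Y',Z',U',\alpha')$. Compare it with $(Y^m,U^m)$ on $[S,S']$ by Lemma \ref{lip}, and let $m\to\infty$. This gives $Y'=Y$ on $[S,S']$, and $U'=U$ a.e.\ there.
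\end{proof}

\section{Technical results in discrete time}\label{app:B}

The two lemmas below are of a standard kind; compare \cite{BDM,LMT,DL1}.

\begin{lemma}\label{approx}\hfill
\begin{enumerate}
\item[(a)] Every $H\in\HH^2$ is the limit in $\LL^2$ of adapted sequences $h$. For any such sequences, $\sum_{j<[t/\delta]}h_j\sqrt\delta e_{j+1}\to\int_0^tH\,dW$ uniformly in $t$, and $h_{J_l-1}\to H_{\tau_l}$ on $\{\tau_l<T\}$, both in probability.
\item[(b)] Let $X=x+\int B\,dt+\int H\,dW+\int H'd\tilde N$, with $x\in\R$ and $B,H,H'\in\HH^2$. Let $b,h,h'$ be adapted and converge to $B,H,H'$ in $\LL^2$. Put $X^n_0=x$ and $X^n_{j+1}=X^n_j+\delta b_j+h_j\sqrt\delta e_{j+1}+h'_j\eta_{j+1}$. Then $X^n\to X$ synchronously, and $\max_j|X^n_j|$ is square-u.i. In particular $X^n\to X$ in $\LL^2$, and $X^n_t\to X_t$ in $L^2$ for each $t$.
\item[(c)] Let $X\in\mQ$ have Brownian integrand $H$. There are adapted $X^n$ such that $\|X^n-X\|+\|z[X^n]-H\|\to0$ and $\max_j|X^n_j|+\sum_j|\bar X^n_j-X^n_j|$ is bounded in $L^2$.
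\item[(d)] For each marked time $(S,J)$ there are $\mF^n_J$-measurable $c^n$, bounded in $L^2$, with $c^n\to Y_S$ in probability on $\{S<T\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider finite sums $\sum_i\varphi_i\ind_{(s_i,s_{i+1}]}$, where $\varphi_i$ is a bounded continuous function of $(W,N)$ at finitely many times not exceeding $s_i$. These are dense in $\HH^2$. For such a process, define $h_j$ by evaluating it at time $t_j$ with $(W^n,N^n)$ in place of $(W,N)$. All assertions are then immediate. The general case follows by density, Doob's inequality, and the identities
\begin{equation}\label{jumpiso}
\E\sum_{l\le N^n_T}h_{J_l-1}^2=\frac q\delta\|h\|^2,\qquad\E\sum_{l\le N_T}H_{\tau_l}^2=\lambda\|H\|^2.
\end{equation}

(b) Synchronous convergence, with $c^n_l=h'_{J_l-1}$, follows from (a) and $q/\delta\to\lambda$. The terminal value of the martingale part converges in probability, and its second moment converges to that of the limit. So it converges in $L^2$, and by Doob's inequality the maximum of the martingale part is square-u.i. Also, $\sum_j\delta|b_j|$ converges in $L^2$.

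(c) Replace the finite variation part $B$ of $X$ by $\eps^{-1}\int_{t-\eps}^tB_s\,ds$, with $B_s=0$ for $s<0$. This process has a derivative in $\HH^2$, its variation is at most that of $B$, and it tends to $B$ in $\LL^2$ as $\eps\to0$. Apply (b), and let $\eps=\eps_n\to0$ slowly enough.

(d) For $S=\tau_l$, take $c^n=h_{J_l-1}\ind_{l\le N^n_T}$, where $h\to Y_-+U$. For $S=t$, approximate $Y_t$ in $L^2$ by bounded continuous functions of $(W,N)$ at finitely many times not exceeding $t$, and evaluate them on $(W^n,N^n)$.
\end{proof}

\begin{lemma}\label{l2}
Let $D$ and $r$ be adapted sequences such that
\[
|D_j|\le|\bar D_j|+\delta C_g\big(|\bar D_j|+|z_j[D]|+|u_j[D]|\big)+\delta r_j,\qquad j<n.
\]
Then, for $n$ large and with $C=C(C_g,\lambda,T)$,
\[
\max_j\E D_j^2+\E\sum_{j<n}(D_{j+1}-\bar D_j)^2+\|z[D]\|^2+\|u[D]\|^2\le C\big(\E D_n^2+\|r\|^2\big).
\]
\end{lemma}
\begin{proof}
For any $c>0$, Young's inequality gives
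\[
D_j^2\le(1+c\delta)\bar D_j^2+4\delta(\delta+c^{-1})\big(C_g^2(\bar D_j^2+z_j[D]^2+u_j[D]^2)+r_j^2\big).
\]
Take $c$ and $n$ large. By \eqref{bessel} and $q(1-q)\sim\lambda\delta$, we obtain
\[
D_j^2+\tfrac12\E_j(D_{j+1}-\bar D_j)^2\le(1+C\delta)\E_jD_{j+1}^2+C\delta r_j^2.
\]
The discrete Gronwall lemma and \eqref{bessel} complete the proof.
\end{proof}

\end{document}
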